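\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Equal Roughness of Moving and Pinned Interfaces in Directed Percolation Depinning}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the moving phase of the bond version of the directed percolation depinning model in $(1+1)$ dimensions. We prove that, below the correlation length $\xi$, every moment of the local width equals the transverse size of a critical directed percolation path, up to a factor $\xi^{o(1)}$. This holds for averages over times as long as any power of $\xi$. The roughness exponent therefore keeps its pinned value above the transition, the prefactor of the width carries no power of the driving force, and there is no multiscaling. We compare these results with the two descriptions of the moving phase that have been drawn from simulations.
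\end{abstract}

\maketitle

An interface pushed through a medium with frozen impurities, such as a wetting front in paper, comes to rest unless the force $F$ exceeds a threshold $F_c$ \cite{review}. Just above this {\it depinning transition\/}, stretches of the interface stay at rest for long times. Their length diverges as $\xi\sim f^{-\nu}$, with $f=(F-F_c)/F_c$. The shape of the interface is described by its width $w\sim\ell^{\alpha}$ in a window of size $\ell$.

In the {\it directed percolation depinning\/} (DPD) models \cite{tang,buld}, a pinned interface lies along a path of directed percolation (DP). This gives the pinned roughness exponent $\alpha_p=\nu_\perp/\nu_\parallel\simeq0.633$ \cite{jensen}. The mapping concerns only blocked configurations \cite{muk}. It does not give the shape of an interface that is still moving, which is what most experiments observe.

Two descriptions of the moving phase have been put forward. Makse and Amaral \cite{makse,amaral} concluded from simulations that the interface is self-affine with new exponents,
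\begin{equation}
w\sim \ell^{\alpha_m}f^{-\chi_m}\qquad[\ell\ll\xi],
\label{ansatz}
\end{equation}
where $\alpha_m=0.75\pm0.04$ and $\chi_m=-0.12\pm0.06$. Tang and Leschhorn \cite{tang} had argued that the interface is not self-affine, because it mixes pinned parts with moving parts whose slope is of order one. In support of this view, Leschhorn \cite{lesch} measured effective exponents that increase with the order of the moment. To our knowledge, neither description has been proved or refuted for any DPD model.

In this Letter, we determine the roughness of the moving phase for the bond DPD model. We find that neither description holds asymptotically: all moments scale with the {\it pinned\/} exponent. The proof uses no scaling hypothesis. Its main input is the box-crossing theorem of Duminil-Copin, Tassion and Teixeira \cite{dtt}.

First, we define the model \cite{dhar,hin}. Points $(x,y)\in\mathbb Z^2$ are {\it vertices\/} if $x+y$ is even and {\it cells\/} if $x+y$ is odd. Each bond from a vertex $(x,y)$ to $(x+1,y\pm1)$ is blocked with probability $p$, independently of the others. Diagonally adjacent cells are separated by one bond. In one step the fluid can always pass from the cell $(x,y)$ to $(x\pm1,y-1)$. It can pass to $(x\pm1,y+1)$ if the separating bond is not blocked. The highest wet cell of each column then evolves by
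\begin{equation}
h(x,t+1)=\max\{h(x,t),\;h(x-1,t)+\eta_-,\;h(x+1,t)+\eta_+\}.
\label{rule}
\end{equation}
Here $\eta_\pm=-1$ if the bond between the cells $(x\pm1,h(x\pm1,t))$ and $(x,h(x\pm1,t)+1)$ is blocked, and $\eta_\pm=1$ otherwise. The system is infinite and starts flat, with $h(x,0)\in\{-1,0\}$. The force is $F=1-p$, and the moving phase is $p<p_c$, where $p_c$ is the threshold of bond DP.

We call a directed chain of blocked bonds a {\it wall}. Let $\rho_n$ be the probability that a wall leads from the origin to column $n$. Since $\rho_{n+m}\ge\rho_n\rho_m$, the correlation length is well defined by $\xi^{-1}=-\lim n^{-1}\ln\rho_n$. It is finite for $p<p_c$ and diverges at $p_c$ \cite{durrett}.

An $n\times m$ box has length $n$ and height $m$. A wall inside the box {\it spans\/} it if it joins the left and right sides, and {\it cuts\/} it if it joins the top and bottom. We use the following facts at $p=p_c$, from Theorem 1.3 of Ref.~\cite{dtt} and the remarks on it there. There are a constant $c>0$ and integers $\sigma(n)=o(n)$ such that, for both $3n\times\sigma(n)$ and $n\times3\sigma(n)$ boxes, the probability of being spanned and the probability of being cut in a given direction lie in $[c,1-c]$. For each fixed $M$, the spanning probability of an $n\times M\sigma(n)$ box is bounded away from one.

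Thus $\sigma(\ell)$ is the transverse size of a critical wall of length $\ell$, and $\alpha_p$ is its growth exponent. We do not need to assume that this exponent exists. We compare $\sigma(\ell)$ with the local widths
\begin{equation}
w_q(\ell,t)=\Big[\frac1{\ell+1}\sum_{x=0}^{\ell}|h(x,t)-\bar h|^q\Big]^{1/q},\qquad q\ge1,
\end{equation}
where $\bar h$ is the mean height in the window. We say that an event holds {\it with high probability\/} (w.h.p.) if, as $p\uparrow p_c$, the probability that it fails decays faster than every power of $\xi$.

\medskip\noindent{\bf Theorem.} {\it Fix $\epsilon>0$ and $B\ge2$. The following hold w.h.p.\ for all $1\le\ell\le\xi$. At every time $t\le\xi^B$,
\begin{equation}
\max_{0\le x,x'\le\ell}|h(x,t)-h(x',t)|\le\xi^{\epsilon}\sigma(\ell).
\label{upper}
\end{equation}
For $\xi^2\le T\le\xi^B$, at all but a fraction $\epsilon$ of the times $t\le T$,
\begin{equation}
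w_1(\ell,t)\ge\xi^{-\epsilon}\sigma(\ell).
\label{lower}
\end{equation}
Consequently, for each $q\ge1$, uniformly in these ranges of $\ell$ and $T$,}
\begin{equation}
\Big[\frac1T\sum_{t=1}^T\langle w_q(\ell,t)^q\rangle\Big]^{1/q}=\xi^{o(1)}\,\sigma(\ell).
\label{main}
\end{equation}

Equation (\ref{main}) follows from the two bounds because $w_q\ge w_1$ and $-1\le h\le t$. Inserting $\ell=\xi^a$ in (\ref{ansatz}) and (\ref{main}) gives $a\alpha_m+\chi_m/\nu=a\alpha_p$ for all $0<a<1$. Hence, for every moment,
\begin{equation}
\alpha_m=\alpha_p,\qquad \chi_m=0.
\label{exps}
\end{equation}

The idea of the proof is that fluid moves sideways faster when it is allowed to lose more height. If the route by which it reached the interface ended in a steep fall, a better route could be made by spreading that fall over a longer time. Applying this comparison at shorter and shorter times excludes steep fronts.

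We start with some elementary facts. A {\it path\/} is a sequence of cells joined by allowed steps. Its {\it displacement\/} is the change in $x$. Its {\it descent\/} is its initial height minus its final height, and may be negative.

(i) Given a path from $(x,y)$, any higher cell of column $x$ starts a path that visits the same columns and is never lower. It descends until it meets the given path and then follows it. In the same way, by (\ref{rule}), if $y\le h(x,t)$ and a path of at most $u$ steps leads from $(x,y)$ to $(x',y')$, then
\begin{equation}
h(x',t+u)\ge y'.
\label{opt}
\end{equation}
Tracing the maximum in (\ref{rule}) back to time zero gives a {\it history\/} of a point of the interface. This is a path, with pauses, that lies on the interface at every time.

(ii) A path that starts below a wall stays below it as long as it remains in the columns covered by the wall. To pass, it would have to step upward through a blocked bond.

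(iii) Consider the paths from one cell that stay in a finite interval of at least two columns. Let $m(x)$ be the greatest height they reach in column $x$, which is finite almost surely by (ii). Downward steps force $|m(x+1)-m(x)|=1$, and the upward step from the higher of these two cells to the other column must be blocked. So $m+1$ is a wall. By (ii), it is the lowest wall across the interval that passes above the starting cell.

Below, $c$ and $C$ are positive constants independent of $p\in[1/2,p_c]$. We round heights and offsets of boxes to respect the parity of the lattice, which changes only these constants. The first lemma collects the static estimates.

\medskip\noindent{\bf Lemma 1.} {\it (a) An $n\times M\sigma(n)$ box is cut with probability at most $Ce^{-cM}$. If $n\le\xi$, it fails to be spanned with probability at most $Ce^{-cM}$.

(b) For $m\le n$,
\begin{equation}
c(n/m)^{c}\le\sigma(n)/\sigma(m)\le C(n/m)^{1-c}.
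\label{reg}
\end{equation}

(c) There is $\delta\in(0,1/2)$ with the following property. Call a path $b$-tame if, whenever it visits the same column of $b\mathbb Z$ twice, the later visit is at most $\delta\sigma(b)$ above the earlier one. For $b\le\delta\xi$, the probability that some $b$-tame path, starting in column $0$ at height at most $0$, first enters column $nb$ above $-n\delta\sigma(b)/2$ is at most $C/n$.}

\medskip
To prove (a), note that a cut crosses about $M$ independent bands of height $\sigma(n)$, and that walls are less likely at $p$ than at $p_c$. For spanning, divide the heights into bins of size $\sigma(n)$. Let $r_g$ be the probability of a wall from bin $0$ of column $0$ to bin $g$ of column $n$. Independence gives $\rho_{kn}\le(\sum_g r_g)^k$, so $\sum_g r_g\ge e^{-n/\xi}\ge1/e$. The bound on cuts gives $r_g\le Ce^{-c|g|}$, and hence $\max_g r_g\ge c$. Using that bound again, an $n\times M_0\sigma(n)$ box is spanned with probability at least $c/2$ for a fixed $M_0$. Stacking such boxes proves (a).

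For (b), we work at $p_c$. If $m\le3n$, a cut of an $m\times3\sigma(m)$ box cuts about $3\sigma(m)/\sigma(n)$ independent $3n\times\sigma(n)$ boxes. So $\sigma(m)\le C\sigma(n)$. If $\sigma(n)\le3\sigma(m)$, a wall spanning a $3n\times\sigma(n)$ box spans about $3n/m$ independent $m\times3\sigma(m)$ boxes. So $\sigma(n)>3\sigma(m)$ once $n/m$ exceeds a constant. These two facts give the lower bound in (\ref{reg}).

For the remaining claims, let $G(n)$ be the largest gain in height of a path from a given cell of column $0$ to column $n$, within the columns $[0,n]$. Put $e(n)=-\langle G(n)\rangle$. By (a), (ii) and (iii), $\langle G(n)^2\rangle\le C\sigma(n)^2$ for $n\le\xi$. Joining optimal paths shows that $e$ is subadditive. We claim that
\begin{equation}
e(2n)\le2e(n)-c\sigma(n)\qquad[n\le\xi].
\label{gain}
\end{equation}
Take $U=M\sigma(n)$ with $M$ large and fixed, and impose three conditions:
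\begin{itemize}
\item walls span $[0,n]\times[U,2U]$ and $[n,2n]\times[3U,4U]$;
\item no wall spans $[n,2n]\times[0,3U]$ or $[0,n]\times[2U,6U]$;
\item no wall cuts $[0,2n]\times[jU,(j+1)U]$ for $j=0,2,5$.
\end{itemize}
The first condition shares no bonds with the others, which are decreasing events. By the Harris inequality \cite{grimmett}, all three hold with probability at least $c$.

Start from the cell $(0,U-1)$. By the first condition, crossing the two strips one after the other ends below $4U$. Now take any wall on $[0,2n]$ that starts at or above $U$. It stays above $0$, so it exceeds $3U$ somewhere in $[n,2n]$. It therefore stays above $2U$, and so exceeds $6U$ somewhere in $[0,n]$. It therefore ends above $5U$. By (iii), the best path in $[0,2n]$ gains at least $U$ more than the two separate crossings. This proves (\ref{gain}).

At $p_c$ we have $e(n)\ge e(kn)/k\to0$ as $k\to\infty$. So (\ref{gain}) gives $c\sigma(n)\le e(n)\le C\sigma(n)$, and then $e(2n)\le(2-c)e(n)$. This completes (b). For general $p$, (\ref{gain}) gives
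\[
2e(n)-c\sigma(n)\ge e(2kn)/k\ge-C\sigma(2kn)/k\qquad[2kn\le\xi].
\]
Fixing $k$ large and using (\ref{reg}), we find $\delta$ such that $e(b)\ge2\delta\sigma(b)$ for $b\le\delta\xi$.

To prove (c), let $Y_0=-1$. Let $Y_{j+1}$ be the greatest height reached in column $(j+1)b$, within the columns $[jb,(j+1)b]$, from the highest cell of column $jb$ not above $Y_j+\delta\sigma(b)$. By (i) and induction, a tame path first enters column $jb$ at height at most $Y_j$. The increments of $Y$ are independent, with mean at most $-\delta\sigma(b)$ and variance at most $C\sigma(b)^2$. Chebyshev's inequality gives (c). \hfill$\square$

\medskip
Next, we show that a path which loses little height must double back at every scale. Multiplying a fixed gain in length over many scales is an idea of Aizenman and Burchard \cite{ab}.

Let $\ell_k=A^k$, with $A$ an even integer. A {\it $k$-move\/} is a path from a column of $\ell_k\mathbb Z$, stopped when it first reaches a different column of $\ell_k\mathbb Z$. It consists of consecutive $(k-1)$-moves. We call it {\it straight\/} if there are exactly $A$ of them. Otherwise there are at least $A+2$.

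\medskip\noindent{\bf Lemma 2.} {\it There is an arbitrarily large $A$ such that the following holds for $k\ge1$ and $\ell_k\le\delta\xi$. With probability at least $1-e^{-n}$, every self-avoiding path from a given cell that consists of $n$ $k$-moves and has descent at most $n\sigma(\ell_k)$ contains at least $(A+1)n$ $(k-1)$-moves.}

\medskip
To see this, use bins of height $\sigma(\ell_k)$. Let $s_g$ be the probability that some rightward $k$-move leads from bin $0$ to bin $g$, and let $s'_g$ be the same probability for straight moves. Lemma 1(a) and (ii) give $s_g\le Ce^{-cg}$ for $g\ge0$. So, for a fixed small $\theta>0$,
\[
S'\equiv\sum_g e^{\theta g}s'_g\;\le\; S\equiv\sum_g e^{\theta g}s_g\le C,
\]
and the tails of both sums are uniformly small.

We show that $s'_g$ can be made small for each fixed $g$, uniformly in $k$ and $p$. Write $A=A_1A_2$ and $b=\ell_k/A_1$. By Lemma 1(a), outside an event of probability $Ce^{-cM}$, all the moves in question stay between the heights $(g-M)\sigma(\ell_k)$ and $(M+1)\sigma(\ell_k)$. Cover this range, on each column of $b\mathbb Z$ in $[0,\ell_k]$, by a stack of boxes of size $2\ell_{k-1}\times\delta\sigma(b)/2$ centered on that column. The number of boxes is bounded independently of $A_2$. By Lemma 1(a,b), they are all spanned with probability tending to one as $A_2\to\infty$.

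Between two visits to such a column, a straight move stays within $\ell_{k-1}$ of it. If all the boxes are spanned, the move is therefore $b$-tame. By (\ref{reg}), $A_1\sigma(b)/\sigma(\ell_k)\to\infty$ as $A_1\to\infty$. So for large $A_1$, Lemma 1(c) bounds the probability of a tame move to bin $g$ by $C/A_1$. Choosing $M$, then $A_1$, then $A_2$ large, we can make $S'$ as small as we wish.

A path violating the lemma has at least $n/2$ straight moves, and its bin increments sum to at least $-n-1$. Since it is self-avoiding, its moves use disjoint sets of unblocked bonds. We sum over the directions, the set of straight moves and the bins. The van den Berg--Kesten inequality \cite{grimmett} bounds the probability by $4^ne^{\theta(n+1)}(SS')^{n/2}$, which is at most $e^{-n}$ when $S'$ is small. \hfill$\square$

\medskip
We now introduce time. Let $K$ be the even integer nearest to $(\ln\xi)^2$. We write $a\lesssim b$ for $a\le K^Cb$. Statements made w.h.p.\ are meant simultaneously for all positions, lengths and durations bounded by an arbitrary fixed power of $\xi$, as a union bound permits. We always take $\xi$ large.

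For an integer $1\le\lambda\le\xi/K^2$, put $H(\lambda)=K^2\sigma(\lambda)$. The {\it crossing time\/} of a $\lambda\times3H(\lambda)$ box is the least number of steps of a path inside it from the left side to the right side. Let $\tau(\lambda)$ be its smallest median. W.h.p.\ the top and bottom thirds of the box are spanned and the middle third is not cut. Then (ii) and (iii) give a crossing from the cell just below the top third. A shortest crossing is self-avoiding, so
\begin{equation}
\lambda\le\tau(\lambda)\lesssim\lambda^2.
\label{crude}
\end{equation}

\noindent{\bf Lemma 3.} {\it Write $\tau=\tau(\lambda)$ and $H=H(\lambda)$. Statements (a) and (b) hold w.h.p.\ for all $\lambda\le\xi/K^2$.

(a) From each cell and for each $X$, there is a path with displacement $X$, at most $\lceil|X|/\lambda\rceil\tau$ steps, and descent at most $4KH\lceil|X|/\lambda\rceil$.

(b) No path of at most $\tau$ steps gains height $H$. A path of $u$ steps with descent $D$ can be divided into at most $2u/\tau+D/H+2$ pieces, each of horizontal extent less than $K\lambda$. In particular, its descent and displacement obey
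\begin{equation}
D\ge-H(u/\tau+1),\qquad |X|\le K\lambda\,(2u/\tau+D/H+2).
\label{speed}
\end{equation}

(c) There are constants $\kappa\in(0,1/2)$ and $C_1$ such that}
\begin{equation}
\tau(\Lambda)\ge(\Lambda/\lambda)^{1+\kappa}\,\tau(\lambda)\qquad[K^{C_1}\lambda\le\Lambda\le\xi/K^2].
\label{super}
\end{equation}

For (a), stack $K$ independent boxes below the cell. With probability at least $1-2^{-K}$, one of them has crossing time at most $\tau$. We follow that crossing by (i) and repeat, stopping at the target column. Leftward motion follows by reflection.

For (b), consider a path with vertical range at most $2H$ and horizontal extent at least $K\lambda$. It crosses $K$ adjacent boxes in one direction. W.h.p.\ one of these has crossing time at least $\tau$, so the path has more than $\tau$ steps.

A path of at most $\tau$ steps that gains height $H$ contains a piece running from the bottom to the top of a band of height $H$, inside the band. By the preceding argument, this piece stays within $K\lambda$ of its first column. By Lemma 1(a,b), w.h.p.\ a wall spans the corresponding $2K\lambda\times H$ box. This contradicts (ii).

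Now divide an arbitrary path, ending a piece when it has made $\tau$ steps or has descended by $H$. Each piece has vertical range at most $2H$, and so has extent less than $K\lambda$. Suppose $n_1\le u/\tau$ pieces end for the first reason and $n_2$ others end for the second. Then $D\ge(n_2-n_1-1)H$, and there are at most $n_1+n_2+1$ pieces. This gives (b).

For (c), fix $A$ in Lemma 2 so large that $\sigma(\ell_k)\le A\sigma(\ell_{k-1})$. Define $\kappa$ by $A^{1+2\kappa}=A+1$. With positive probability, a $\Lambda\times3H(\Lambda)$ box has a self-avoiding crossing of at most $\tau(\Lambda)$ steps, while (b) and the conclusion of Lemma 2 for all $n\ge K$ hold throughout the box.

Take the largest $k$ with $\ell_k\le\Lambda/K^{C_0}$. The crossing contains $n\ge\Lambda/\ell_k-2$ consecutive $k$-moves. If $C_0$ is large, then $n\ge K$ and, by (\ref{reg}), $n\sigma(\ell_k)\ge3H(\Lambda)$. So Lemma 2 applies. Its hypothesis persists at each lower level by our choice of $A$. We obtain at least $(A+1)^{k-j}$ $j$-moves for each $j\le k$.

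Choose the least $j$ with $\ell_j\ge K\lambda$; then $j\le k$ if $C_1$ is large. No $j$-move fits inside one of the pieces in (b). Hence
\[
(\Lambda/\lambda)^{1+2\kappa}\lesssim\tau(\Lambda)/\tau(\lambda)+H(\Lambda)/H(\lambda)+1.
\]
Since $H(\Lambda)/H(\lambda)\le C\Lambda/\lambda$, this implies (\ref{super}) for large $C_1$. \hfill$\square$

\medskip
To improve a history we shall alter some of its pieces. The later pieces are then displaced into different disorder, and we need to reproduce them there at small cost. Fix a small $\epsilon'>0$ and let $R=\lceil\xi^{\epsilon'}\rceil$, which exceeds every fixed power of $K$. The next lemma uses the martingale method of first-passage percolation \cite{kesten}, together with a vertical shift of the disorder.

\medskip\noindent{\bf Lemma 4.} {\it W.h.p.\ the following holds whenever $\Lambda=R\lambda\le\xi/K^2$. Suppose some path of $u\le\tau(\Lambda)$ steps has displacement $X$ and descent $D$. Then from every cell there is a path with displacement $X$, at most $u+E\tau(\lambda)$ steps, and descent at most $D+E\sigma(\lambda)$, where}
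\begin{equation}
E\lesssim R\,(1+|X|/\Lambda)^{1/2}.
\label{copy}
\end{equation}

By symmetry take $X\ge0$. Put $n=\lfloor X/\Lambda\rfloor$ and $\Delta=4KRH(\lambda)\ge H(\Lambda)$. By Lemma 3(b), the path never rises more than $\Delta$ above an earlier position. By Lemma 3(a), any displacement up to $\Lambda$ can be made in $R\tau(\lambda)$ steps with descent at most $\Delta$. This settles the case $n=0$. If $n\ge1$, the path contains a crossing of a strip of length $n\Lambda$, inside that strip, with descent $D_0\in[-\Delta,D+2\Delta]$.

Regard $n$, $u$ and $D_0$ as fixed numbers. Fix a starting cell, and count columns from it. A {\it route\/} goes from this cell to column $n\Lambda$ within $[0,n\Lambda]$, and never rises more than $\Delta$ above an earlier position. It uses at most $u$ ordinary steps. It may also {\it jump\/} from $((j-1)\Lambda,y)$ to any cell of column $j\Lambda$ at height at most $y-\Delta$. Let $J$ be the least $k\ge0$ for which some route has at most $k$ jumps and descent at most $D_0+2k\Delta$. Using only jumps shows that $J\le n+1$.

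Change the bonds between columns $(j-1)\Lambda$ and $j\Lambda$ arbitrarily, and shift all bonds further right down by $2\Delta$. We claim that $J$ increases by at most one. Follow an optimal route until it first visits column $(j-1)\Lambda$, at height $y_1$. Its last visit to column $j\Lambda$ is at a height $y_2\le y_1+\Delta$. We may therefore jump to height $y_2-2\Delta$ and follow the shifted remainder. The result is a route with at most one more jump and $2\Delta$ more descent, which proves the claim.

The shift preserves the distribution of the bonds. So, when the $n$ strips are revealed from left to right, each increment of the conditional mean of $J$ lies in an interval of length one. By the Azuma--Hoeffding inequality \cite{mcd}, a deviation of $J$ from its mean by $r$ in a given direction has probability at most $e^{-2r^2/n}$. Comparing $\langle J\rangle$ with $K\sqrt n/2$, we find
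\begin{equation}
\min\{\Pr(J=0),\;\Pr(J>K\sqrt n)\}\le e^{-K^2/2}.
\end{equation}

The distribution of $J$ is the same for every starting cell. So w.h.p., for every choice of $\lambda,n,u,D_0$, if $J=0$ at one cell then $J\le K\sqrt n$ at all cells. The given path supplies a cell with $J=0$. We replace each jump, and the remaining displacement $X-n\Lambda$, by a path from Lemma 3(a), and join the parts by (i). This gives (\ref{copy}). \hfill$\square$

\medskip
We can now move the end of a long path sideways {\it without using more time}.

\medskip\noindent{\bf Lemma 5.} {\it W.h.p.\ the following holds for $\sqrt R\le\lambda\le\xi/(RK^2)$ and $n\ge R^3$. Let a path of at most $n\tau(\lambda)$ steps have displacement $X$ and descent $D\le n\sigma(\lambda)$. For each $|r|\le n\lambda/10$, there is a path from the same cell with at most $n\tau(\lambda)$ steps, displacement $X+r$, and descent at most
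\begin{equation}
D+K^{C_2}\sigma(\lambda)\big(nR^{-\kappa/2}+|r|/\lambda\big),
\label{exch}
\end{equation}
where $C_2$ is a constant.}

\medskip
Write $\tau=\tau(\lambda)$, $\sigma=\sigma(\lambda)$, $\Lambda=R\lambda$ and $P=\lfloor R^{1+\kappa}\rfloor$. By (\ref{super}), $P\tau\le\tau(\Lambda)$. Divide the path into $m=\lceil n/P\rceil$ pieces of at most $P\tau$ steps, some possibly empty. Let $X_i$ and $D_i$ be their displacements and descents.

We have $D_i\ge-H(\Lambda)\ge-P\sigma$ and $\sum_iD_i\le mP\sigma$. Hence at least half of the pieces have $D_i\le3P\sigma$, and we call these {\it gentle}. By (\ref{speed}), a gentle piece has $|X_i|\le7K\lambda P$, and $\sum_i|X_i|\le5K\lambda mP$. The costs $E_i$ in Lemma 4 therefore satisfy, by concavity,
\begin{equation}
\sum_iE_i\lesssim mR\,(1+5KP/R)^{1/2}\lesssim nR^{-\kappa/2}.
\label{total}
\end{equation}

A gentle piece can be replaced by a faster one. Apply Lemma 3(a) at the scale $\mu=\lfloor\lambda/K^{C_3}\rfloor$, with $C_3$ large. By (\ref{super}), the displacement $X_i$ then takes at most
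\[
8KP(\lambda/\mu)\tau(\mu)\le8KP(\mu/\lambda)^{\kappa}\tau\le P\tau/2
\]
steps. The descent exceeds $D_i$ by an amount $\lesssim P\sigma$.

We make this replacement for
\[
m'=\Big\lceil\frac2P\Big(P+\sum_iE_i+\lceil|r|/\lambda\rceil\Big)\Big\rceil
\]
gentle pieces. There are enough of them, since (\ref{total}) and the bounds on $n$ and $r$ give $m'\le m/2$. We reproduce each of the other pieces by Lemma 4, from wherever the preceding piece ends. Finally, we add the displacement $r$ by Lemma 3(a) at the scale $\lambda$.

The number of steps is at most
\[
\Big(mP+\sum_iE_i+\lceil|r|/\lambda\rceil-m'P/2\Big)\tau\le(m-1)P\tau\le n\tau.
\]
The extra descent is $\lesssim\sigma(m'P+\sum_iE_i+\lceil|r|/\lambda\rceil)$. Since $P\le nR^{-\kappa/2}$, this proves (\ref{exch}). \hfill$\square$

\medskip
Let us now prove the upper bound (\ref{upper}). Suppose first that $\ell\ge R^3$. Put $\lambda_0=\lfloor\ell/R^2\rfloor$ and $n_0=\lfloor t/\tau(\lambda_0)\rfloor$. If $n_0<R^3$, then (\ref{speed}) bounds all heights in the window by $(R^3+1)H(\lambda_0)$. All height differences are then at most $R^4\sigma(\ell)$. So we assume $n_0\ge R^3$.

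Take a history of the highest point $(x_0,h(x_0,t))$ of the window. Call a pair $(\lambda,n)$ {\it good\/} if $n\tau(\lambda)\le t$ and the descent of this history during its last $n\tau(\lambda)$ time units is at most $n\sigma(\lambda)$. The pair $(\lambda_0,n_0)$ is good. Indeed, the history is below $H(\lambda_0)$ at time $t-n_0\tau(\lambda_0)$, and it ends at height at least $-1$.

We claim that if $(\lambda,n)$ is good and in the range of Lemma 5, then the pair
\begin{equation}
\lambda'=\lfloor\lambda/K^{C_4}\rfloor,\qquad n'=\max\{R^3,\lceil nR^{-\kappa/4}\rceil\}
\label{iter}
\end{equation}
is also good, provided $C_4$ is a large constant. Note that $n'\tau(\lambda')\le n\tau(\lambda)$. Divide the last $n\tau(\lambda)$ time units into an early part and a late part, the latter of duration $n'\tau(\lambda')$. Let $X'$ and $D'$ be the displacement and descent of the late part, and suppose that $D'>n'\sigma(\lambda')$.

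Equation (\ref{speed}) at the scale $\lambda'$ gives $|X'|\le5K\lambda'D'/\sigma(\lambda')$. By (\ref{reg}),
\begin{equation}
\sigma(\lambda)|X'|/\lambda\le\gamma D',\qquad\gamma=CK^{1-cC_4}.
\label{steep}
\end{equation}
The early part gains at most $(n+1)H(\lambda)$ in height, so $D'\le3K^2n\sigma(\lambda)$. Thus $|X'|\le n\lambda/10$ for large $C_4$.

The early part has descent at most $n\sigma(\lambda)$, so we may apply Lemma 5 to it with $r=X'$. The resulting path reaches column $x_0$ by time $t$. By (\ref{opt}), it cannot end above the history. Hence
\[
D'\le K^{C_2}\big(nR^{-\kappa/2}\sigma(\lambda)+\gamma D'\big).
\]
We choose $C_4$ so that $K^{C_2}\gamma\le1/2$. Since $\sigma(\lambda)\lesssim\sigma(\lambda')$, we obtain $D'\le nR^{-\kappa/4}\sigma(\lambda')\le n'\sigma(\lambda')$. This contradiction proves the claim.

Each use of (\ref{iter}) reduces $n$ by a power of $\xi$, but reduces $\lambda$ only by a power of $\ln\xi$. Since $n_0\le\xi^B$, a bounded number of iterations leads to a good pair $(\lambda_*,R^3)$ with $\lambda_*\le\lambda_0\lesssim\lambda_*$. All the scales involved exceed $\sqrt R$, and $\ell\le R^3\lambda_*/10$. A last use of Lemma 5 and (\ref{opt}) gives
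\begin{equation}
h(x_0+r,t)\ge h(x_0,t)-R^4\sigma(\ell)\qquad[|r|\le\ell].
\end{equation}
For $\ell<R^3$ we use the window of size $R^3$ and (\ref{reg}). In all cases, height differences in the window are at most $R^8\sigma(\ell)$. This proves (\ref{upper}) for small $\epsilon'$. The same bound holds w.h.p.\ for all translates of the window by at most $\xi$.

We turn to the lower bound (\ref{lower}). Neighboring heights differ by an odd integer, so $w_1\ge1/4$. This is enough for $\ell<R^3$. For larger $\ell$, we show that a flat window advances much faster than the interface does on average, and so must be rare.

Put $\lambda=\lfloor\ell/R^2\rfloor$, $\Lambda=R\lambda$ and $b=\lfloor\lambda/K^{C_5}\rfloor$. By (\ref{reg}), we can choose $C_5$ so that $\lfloor\lambda/b\rfloor\delta\sigma(b)/2>3H(\lambda)$. By Lemma 1(c), a $\lambda\times3H(\lambda)$ box then has a $b$-tame crossing with probability less than $1/4$. So, with probability at least $1/4$, it contains a path of at most $\tau(\lambda)$ steps that gains more than $\delta\sigma(b)$ in height.

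Let $d$ be the largest even integer not above $\delta\sigma(b)/4$. Such a path passes from height $id$ to height $(i+3)d$ for some integer $0\le i\le3H(\lambda)/d\lesssim1$. For one value of $i$, this has probability at least $K^{-C}$. The columns $[0,\ell]$ contain at least $R^2/2$ independent translates of the box. Therefore, w.h.p., for every even $y$ some path in these columns leads from height $y$ to height $y+3d$ in at most $\tau(\lambda)$ steps.

Let $h_{\max}(t)$ be the largest height in the window. Call $t$ {\it flat\/} if all heights in the window are within $d$ of $h_{\max}(t)$. At a flat time, take the largest even $y$ not above any of these heights. Then (\ref{opt}) gives $h_{\max}(t+\tau(\lambda))\ge h_{\max}(t)+d$. Since $h_{\max}$ is nonnegative and nondecreasing, the number of flat times up to $T$ is at most $\tau(\lambda)\,h_{\max}(T+\tau(\lambda))/d$.

By (\ref{crude}) and (\ref{super}), $\tau(\lambda)\le\tau(\Lambda)\le T$. Applying (\ref{speed}) at the scale $\Lambda$, we find that the fraction of flat times is at most
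\begin{equation}
\frac{3H(\Lambda)}{d}\,\frac{\tau(\lambda)}{\tau(\Lambda)}\lesssim R^{-\kappa}.
\end{equation}

At any other time, some height differs from $\bar h$ by more than $d/2$. Also $d\ge\sigma(\ell)/R^3$. Let $r=\lfloor\ell/R^{C_6}\rfloor$. By (\ref{reg}), we can choose $C_6$, independently of $\epsilon'$, so that $R^8\sigma(r)\le d/4$ whenever $r\ge1$. The upper bound then shows that at least $r+1$ heights differ from $\bar h$ by $d/4$ or more. Thus
\[
w_1(\ell,t)\ge\frac{(r+1)\,d}{4(\ell+1)}\ge R^{-C_6-4}\sigma(\ell).
\]
Taking $\epsilon'$ small gives (\ref{lower}) and completes the proof of the theorem. \hfill$\square$

\medskip
Next, we set these results against the earlier simulations (Table \ref{tab}). Makse and Amaral proposed the relation $\chi_m=\nu(\alpha_p-\alpha_m)$ \cite{makse}. By (\ref{exps}) it holds in the bond model, with both sides equal to zero. They also reported a growth exponent $\beta_m\simeq0.74$. Lemma 3(b) with $\lambda=t$ shows that w.h.p.\ $h\le K^2\sigma(t)$ for $t\le\xi/K^2$, so here $\beta_m\le\alpha_p$.

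For $\ell\gg\xi$, their scaling form is $w\sim\ell^{\alpha_a}f^{-\chi_a}$ with $\alpha_a\simeq1/2$. We have not proved this form. If it is assumed with $\alpha_a=1/2$, matching it to (\ref{main}) at $\ell=\xi$ fixes $\chi_a=\nu(\alpha_p-1/2)\simeq0.230$.

The bound (\ref{upper}) also limits the picture of Refs.~\cite{tang,lesch}. Together with (\ref{reg}), it shows that a segment whose mean slope exceeds a fixed positive number has length $\xi^{o(1)}$. Such segments cannot change the exponent of any moment. The steady state in Ref.~\cite{lesch} is defined by $t\gg\xi^z$, where $z$ is the dynamical exponent. Our range of times exceeds this by any power of $\xi$, although we do not take $t\to\infty$ at fixed $\xi$.

The simulations used other members of the DPD class. We chose the bond model because the box-crossing theorem is proved for its walls, and carrying (\ref{exps}) over to the other models rests on universality. If universality holds, the measured values near $0.75$ and their dependence on the moment are crossover effects. The proof suggests why the crossover could be slow. Steep fronts are removed through the excess exponent $\kappa$ in (\ref{super}), and the estimate $z=1.01\pm0.10$ \cite{makse} indicates that this excess is small. This explanation is heuristic.

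In summary, the moving interface of the bond DPD model has the roughness of a critical DP path at all scales up to the correlation length, within factors smaller than any power of $\xi$. The roughness exponent is the same on both sides of the transition and for every moment, and the exponent $\chi_m$ vanishes.

\begin{table}[h]
\caption{Exponents of the moving phase. Decimal values in the last column use the DP estimates of Ref.~\cite{jensen}. The first three rows follow from the bounds proved here whenever the exponents exist. The last row also assumes the scaling form for $\ell\gg\xi$.}
\begin{tabular}{lcc}
\hline\hline
Exponent & Earlier simulations \cite{makse} & Bond DPD, this work\\
\hline
$\alpha_m$ & $0.75\pm0.04$ & $\alpha_p\simeq0.633$, for every moment\\
$\chi_m$ & $-0.12\pm0.06$ & $0$\\
$\beta_m$ & $0.74\pm0.06$ & at most $\alpha_p$\\
$\chi_a$ & $0.34\pm0.06$ & $\nu_\perp-\nu_\parallel/2\simeq0.230$\\
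\hline\hline
\end{tabular}
\label{tab}
\end{table}

\end{document}
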